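\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fL}{\mathbb{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\gr}{gr}

\title[Lazard elimination and free cell attachments]
{Lazard Elimination and the Homology of Free Cell Attachments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be $\F_p$ with $p>3$, or a subring of $\Q$ in which $6$ is a unit.
Take a differential graded algebra with homology $UL$, and adjoin generators
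that kill a Lie ideal $J\subset L$. For $J$ a free Lie algebra, Bubenik
computed the resulting homology up to a filtration, and determined it as an
algebra under a further condition called semi-inertness. His proof rests on a
theorem of Anick. A short direct proof is given here, for all these rings at
once. The problem reduces to the homology of a tensor algebra with a linear
differential. The theorems on the loop space homology of free and semi-inert
cell attachments follow.
\end{abstract}

\maketitle

\section{Introduction and Summary of Results}

\subsection{Introduction}

Attaching cells to a simply-connected space changes its loop space homology in
two ways: some classes die, and new classes appear. Adams--Hilton models
\cite{AH} turn the description of this change into algebra.

\smallskip\noindent
\textbf{The extension problem:} \emph{Compute the homology of a differential
graded algebra (dga) after new generators have been freely adjoined to it.}
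\smallskip

The \emph{inert} case, in which no new classes appear, was studied by Halperin
and Lemaire \cite{HL} and by F\'elix and Thomas \cite{FT89}. Anick
\cite{An82,An89} obtained results that allow new classes, notably for cells
attached to a wedge of spheres. Building on Anick's work, Bubenik
\cite{Bu03,Bu05} treated every extension that kills a free Lie ideal. His main
theorem is stated as Theorem~A of \cite{Bu03} for fields and as Theorem~B for
subrings of $\Q$. It also appears as \cite[Theorem 3.12]{Bu05}.

The proof in those papers first shows that the associated two-sided ideal is a
free module, and then obtains the homology from Anick's theorem
\cite[Theorem 3.7]{An82}. To put the answer in Lie form it uses two further
lemmas of Anick \cite[Lemmas 4.1 and 4.3]{An89}. Over subrings of $\Q$ these
results are assembled prime by prime, and Quillen's isomorphism
$UH\cong HU$ \cite{Qu} is also needed.

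We use none of these results. Our tools are the Poincar\'e--Birkhoff--Witt
theorem, the K\"unneth formula and the spectral sequence of a filtered dga. The
main point is that the differential graded Lie algebra of the extension has an
ideal of the form
\[
N=\fL(W\oplus P\oplus C),\qquad d\colon P\xrightarrow{\ \cong\ }W,\qquad dC=0,
\]
whose quotient has zero differential. In the homology of $UN$ the generators
$P$ and $W$ cancel, leaving the tensor algebra on $C$.

The ingredients have precedents. Lemma~\ref{lem:elim} is a form of Lazard
elimination; see \cite[II, \S2.9]{Bo} and \cite{JW}. Lemma~\ref{lem:basis}
adapts a classical argument on identities among group relations, in which a
crossed module with free image is split and then abelianized \cite{BH,Ra}. For
crossed modules of Lie algebras see \cite{KL}. Splitting off a contractible
part of a free model is familiar from \cite{BL}. The ideal $N$ corresponds to
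the fibre in Ganea's fibre--cofibre construction. Its rational homology was
found from Ganea's theorem in \cite{FT88}, and from the main theorem in
\cite[\S9.1]{Bu03}. We work in the opposite order: we first write down
generators of $N$ over $R$, and deduce the main theorem from them. The spectral
sequence is Anick's, and the final lifting step in the semi-inert case is
Bubenik's. Anick's theorem also covers algebras that are not enveloping
algebras, and we do not reprove it in that generality.

\subsection{Summary of results}

Throughout, $R$ is $\F_p$ with $p>3$ or a subring of $\Q$ containing
$\frac16$. Modules are graded by \emph{dimension}, written $|\cdot|$. We write
$\T$, $\fL$ and $U$ for the tensor algebra, the free Lie algebra and the
enveloping algebra, and $\amalg$ for the free product.

A \emph{dga extension} is given by a dga $\check A$, a Lie algebra $L$, a
module $V$, an algebra isomorphism $H\check A\cong UL$, and a map $d$ of
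dimension $-1$ from $V$ to the cycles of $\check A$. The induced map $V\to UL$,
also written $d$, is required to take values in $L$. As in \cite{Bu03}, the
objects $\check A$, $L$ and $V$ are $R$-free, connected and of finite type. In
particular $L$ and $V$ lie in positive dimensions. Put
\[
\bA=(\check A\amalg\T V,d),\qquad \bL=(L\amalg\fL V,d),\quad dL=0 .
\]
Let $F_n\bA$ be spanned by the words with at most $n$ letters from $V$, and
give $H\bA$ the induced filtration. On $\bL$ the number of letters from $V$ is
a second grading, called \emph{degree} and shown by subscripts. Signs always
refer to dimension.

Let $J\subset L$ be the ideal generated by $dV$, and set
\[
Q=(H\bL)_0=L/J,\qquad H_1=(H\bL)_1 .
\]
The bracket makes $H_1$ a $Q$-module. Let $\psi\colon H\bL\to HU\bL$ be induced
by the inclusion.

By a \emph{field over $R$} we mean a prime field that is an $R$-algebra. If $R$
is a field, the only one is $R$. If $R\subset\Q$, they are $\Q$ and the $\F_p$
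with $p$ not invertible in $R$. The extension is \emph{free} if $Q$ is $R$-free
and, for each field $\F$ over $R$, the ideal generated by $dV$ in $L\otimes\F$
is a free Lie algebra. A free extension is \emph{semi-inert} if one of the
following holds. We will reprove their equivalence.
\begin{enumerate}
\item[(a)] $Q\ltimes\fL H_1\cong Q\amalg\fL K$ as bigraded Lie algebras, for
some $R$-free $K\subset H_1$.
\item[(b)] $H_1$ is a free $UQ$-module.
\item[(c)] $\gr_1(H\bA)$ is a free $\gr_0(H\bA)$-bimodule.
\end{enumerate}

\begin{thma}[Bubenik]\label{thm:A}
Let $\bA$ be a free dga extension.
\begin{enumerate}
\item[(i)] $H\bA$ and $\gr(H\bA)$ are $R$-free, and as bigraded algebras
\[
\gr(H\bA)\cong U(Q\ltimes\fL H_1).
\]
Moreover $\psi(H\bL)\cong Q\ltimes\fL H_1$ as Lie algebras.
\item[(ii)] If $\bA$ is semi-inert, then as algebras
\[
H\bA\cong U(Q\amalg\fL K').
\]
Here $K'\subset F_1H\bA$ is any lift of a submodule $K\subset H_1$ that freely
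generates $H_1$ over $UQ$.
\end{enumerate}
\end{thma}

This contains Theorems A and B of \cite{Bu03}. The description of $\psi(H\bL)$
is given there for $R\subset\Q$, and our proof gives it over $\F_p$ too. Let
$M(z)$ denote the Hilbert series of an $R$-free module $M$.

\begin{cor}\label{cor:series}
For a free extension, Anick's formula holds:
\[
H\bA(z)^{-1}=(1+z)\,UQ(z)^{-1}-z\,UL(z)^{-1}-V(z).
\]
For a semi-inert extension,
$K'(z)=V(z)+z\,[\,UL(z)^{-1}-UQ(z)^{-1}]$.
\end{cor}

Now let $X$ be a simply-connected CW-complex of finite type, and let
$L_X\subset H_*(\Omega X;R)$ be the Lie algebra of Hurewicz images. Suppose
that $H_*(\Omega X;R)$ is $R$-free and equal to $UL_X$. Form $Y$ by attaching
cells along maps $\alpha_j\colon S^{n_j}\to X$, where $n_j\ge2$ and finitely
many $n_j$ take each value. Let $V$ have a basis $\{y_j\}$ with $|y_j|=n_j$,
and let $dy_j\in L_X$ be the Hurewicz image of the adjoint of $\alpha_j$.
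Taking $L=L_X$ defines $\bL$, $J$, $Q$ and $H_1$, and hence the terms
\emph{free} and \emph{semi-inert} for the attachment. Let $L^X_Y$ be the image
of $L_X$ in $H_*(\Omega Y;R)$. The next statement contains Theorems C and D of
\cite{Bu03}.

\begin{thma}[Bubenik]\label{thm:B}
Suppose that the attachment is free, and filter $H_*(\Omega Y;R)$ by means of
its Adams--Hilton model.
\begin{enumerate}
\item[(i)] $H_*(\Omega Y;R)$ and its associated graded algebra are $R$-free,
$L^X_Y\cong L_X/J$, and
$\gr H_*(\Omega Y;R)\cong U(L^X_Y\ltimes\fL H_1)$ as algebras.
\item[(ii)] If the attachment is semi-inert, then
$H_*(\Omega Y;R)\cong U(L^X_Y\amalg\fL K')$ as algebras, for some
$K'\subset F_1H_*(\Omega Y;R)$.
\end{enumerate}
\end{thma}

The later results of \cite{Bu03}, on generation by Hurewicz images and on free
subalgebras, are not treated here.

\subsection{Outline}

Section~\ref{sec:alg} records the facts on Lie algebras that we need.
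Section~\ref{sec:dga} proves Theorem~\ref{thm:A}, and Section~\ref{sec:top}
deduces Theorem~\ref{thm:B}. Section~\ref{sec:eg} works through an example.

\section{Free Lie Algebras and Enveloping Algebras}\label{sec:alg}

Since $6$ is a unit, a graded Lie algebra over $R$ is defined by graded
anti-commutativity and the Jacobi identity, which we write as
\begin{equation}\label{eq:jacobi}
[m,[x,y]]=[[m,x],y]-(-1)^{|x||y|}[[m,y],x].
\end{equation}
Lie algebras act on the right, by $m\cdot x=[m,x]$. For an $R$-free module $E$,
the free Lie algebra $\fL E$ is the Lie subalgebra of $\T E$ generated by $E$,
and $U\fL E=\T E$. For this and the next theorem see \cite[Chapter 8]{Ne}.

\begin{thm}[Poincar\'e--Birkhoff--Witt]\label{thm:pbw}
Let $G$ be a connected, $R$-free Lie algebra of finite type with an ordered
homogeneous basis. The ordered monomials that repeat no basis element of odd
dimension form a basis of $UG$.
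\end{thm}

We use it as follows. Let $G'\subset G$ be an ideal with $G/G'$ $R$-free, and
let $S$ be the span of these monomials in a basis of a complement of $G'$. Then
$S\to U(G/G')$ is an isomorphism, and so are the multiplication maps
\begin{equation}\label{eq:pbw}
UG'\otimes S\longrightarrow UG\longleftarrow S\otimes UG'.
\end{equation}

\begin{lemma}[Elimination]\label{lem:elim}
Let $G$ be as in Theorem~\ref{thm:pbw} and let $E$ be $R$-free. Then
\[
G\amalg\fL E\cong G\ltimes\fL(E\otimes UG),
\]
by the map that is the identity on $G$ and sends $e\in E$ to $e\otimes1$.
\end{lemma}

\begin{proof}
The action of $G$ on a module $M$ extends by derivations to $\fL M$. A Lie map
$G\ltimes\fL M\to G'$ amounts to a Lie map $G\to G'$ together with a
$G$-equivariant linear map $M\to G'$. When $M=E\otimes UG$, the latter amounts
to a linear map $E\to G'$. This is the universal property of $G\amalg\fL E$.
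\end{proof}

The next lemma is the only place where we pass from $R$ to the fields over it.

\begin{lemma}\label{lem:free}
For a free extension, $J=\fL W$ for some $R$-free submodule $W\subset J$.
\end{lemma}

\begin{proof}
Since $Q$ is $R$-free, $J\otimes\F$ is the ideal generated by $dV$ in
$L\otimes\F$. It is therefore a free Lie algebra, on a space isomorphic to
$(J/[J,J])\otimes\F$. As $UJ$ is $R$-free, this space has Hilbert series
$1-UJ(z)^{-1}$ for every field $\F$ over $R$. Hence $J/[J,J]$ is $R$-free. Lift
it to $W\subset J$. By induction on dimension, $W$ generates $J$. The
surjection $\T W\to UJ$ is then an isomorphism, since both sides are $R$-free
with the same Hilbert series. It restricts to an isomorphism $\fL W\to J$.
\end{proof}

\section{The Homology of a Free Extension}\label{sec:dga}

Fix a free extension and write $J=\fL W$. Choose a complement of $J$ in $L$,
and let $S\subset UL$ be the corresponding span of monomials, so that
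$S\cong UQ$. By Lemma~\ref{lem:elim},
\[
\bL=L\ltimes\fL M,\qquad\text{where } M=V\otimes UL .
\]
Thus $\bL_1=M$ and $\bL_2=[M,M]$. The map $d\colon M\to L$ is $L$-equivariant,
and its image is $J$. By \eqref{eq:pbw}, $M$ is the free $UJ$-module on
$V\otimes S$, and
\begin{equation}\label{eq:ab}
M/[M,J]\cong V\otimes UQ .
\end{equation}
We first replace $V\otimes S$ by generators suited to the differential.

\begin{lemma}\label{lem:basis}
$M$ is the free $UJ$-module on an $R$-free submodule $P\oplus C$, where $d$
maps $P$ isomorphically onto $W$, and $C$ consists of cycles and maps
isomorphically onto $H_1$.
\end{lemma}

\begin{proof}
For $m,n\in M$ put $\|m\|=|m|-1$ and $\{m,n\}=[m,dn]$. Then
$d\{m,n\}=[dm,dn]$. The Leibniz rule and \eqref{eq:jacobi} give
\begin{align}
\{m,n\}+(-1)^{\|m\|\|n\|}\{n,m\}&=(-1)^{|m|}\,d[m,n],\label{eq:anti}\\
\{l,\{m,n\}\}&=\{\{l,m\},n\}-(-1)^{\|m\|\|n\|}\{\{l,n\},m\}.\label{eq:jac}
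\end{align}
Let $D=d[M,M]$ be the module of boundaries in $M$. Since $dD=0$ and
$[D,L]\subset D$, the operation $\{\,,\}$ passes to $\bar M=M/D$. By
\eqref{eq:anti} and \eqref{eq:jac}, it makes $\bar M$ a Lie algebra graded by
$\|\cdot\|$.

The map $d\colon\bar M\to J$ is a surjection of Lie algebras with kernel $H_1$.
This kernel is central, because $\{m,h\}=[m,dh]=0$ for a cycle $h$. Since $J$
is free, $d$ has a Lie section $\sigma$. So $\bar M=\sigma J\times H_1$ as Lie
algebras, with $H_1$ abelian.

Now abelianize. We have $\{M,M\}=[M,J]$, and this contains $D$ by
\eqref{eq:anti}. Hence
\begin{equation}\label{eq:split}
M/[M,J]=\bar M/\{\bar M,\bar M\}\cong\sigma W\oplus H_1 .
\end{equation}
By \eqref{eq:ab}, $H_1$ is $R$-free. Lift the submodules $\sigma W$ and $H_1$
of $\bar M$ to submodules $P$ and $C$ of $M$. Then $d\colon P\to W$ is an
isomorphism and $dC=0$.

By \eqref{eq:split}, $P\oplus C$ maps isomorphically onto $M/[M,J]$. Induction
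on dimension shows that $(P\oplus C)\otimes UJ\to M$ is onto. Both sides are
$R$-free with Hilbert series $V(z)\,UQ(z)\,UJ(z)$, so it is an isomorphism.
\end{proof}

Put $G=Q\ltimes\fL H_1$. The inclusions of $Q$ and $H_1$ extend to a Lie map
$G\to H\bL$. Its composite with $\psi$ induces a map of bigraded algebras
$\varphi\colon UG\to HU\bL$.

\begin{prop}\label{prop:main}
The map $\varphi$ is an isomorphism, and $\varphi(G)=\psi(H\bL)$.
\end{prop}

\begin{proof}
Let $N=J\ltimes\fL M$ be the kernel of $\bL\to Q$. By Lemma~\ref{lem:basis},
$M=(P\oplus C)\otimes UJ$. Reading Lemma~\ref{lem:elim} from right to left, we
get
\[
N=J\amalg\fL(P\oplus C)=\fL(W\oplus P\oplus C).
\]
So $UN$ is the tensor algebra on the complex $W\oplus P\oplus C$. This complex
is the direct sum of $C$, with zero differential, and the contractible complex
$P\to W$. A tensor product with a contractible factor is contractible. Hence
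the inclusion $\T C\to UN$ and the projection $\rho\colon UN\to\T C$ killing
$W$ and $P$ induce inverse isomorphisms in homology.

The complement of $J$ in $L$ is also a complement of $N$ in $\bL$. By
\eqref{eq:pbw}, multiplication $UN\otimes S\to U\bL$ is an isomorphism, and it
is a chain map because $dS=0$. Therefore multiplication induces an isomorphism
\[
\T C\otimes S\xrightarrow{\ \cong\ }HU\bL .
\]
Under the identifications $C\cong H_1$, $S\cong UQ$ and
$\T H_1\otimes UQ\cong UG$, this map is $\varphi$.

It remains to see that $\psi(H\bL)\subset\varphi(G)$. This is clear in degree
$0$. A cycle $c\in\bL$ of positive degree lies in $N$. It is homologous in $UN$
to $\rho(c)$, which lies in $\fL C$. So its class lies in $\varphi(\fL H_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) The filtration of $\bA$ is multiplicative, and it is finite in each
dimension. It gives a spectral sequence of algebras converging to $\gr(H\bA)$,
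with
\[
E^0=\bigoplus_{n\ge0}\check A\otimes(V\otimes\check A)^{\otimes n}
\]
and $d^0$ induced by the differential of $\check A$. Since $\check A$,
$H\check A$ and $V$ are $R$-free, the K\"unneth formula gives
$E^1=UL\amalg\T V=U\bL$. The derivation $d^1$ vanishes on $UL$ and equals $d$
on $V$. So $E^2=HU\bL\cong UG$ by Proposition~\ref{prop:main}.

The algebra $UG$ is generated in degrees $0$ and $1$. For $r\ge2$ the
derivation $d^r$ lowers degree by $r$, so it kills these generators. By
induction on $r$, all these $d^r$ vanish, and $\gr(H\bA)\cong UG$. This module
is $R$-free by Theorem~\ref{thm:pbw}, and hence so is $H\bA$. Finally $G$
embeds in $UG$, so Proposition~\ref{prop:main} gives $\psi(H\bL)\cong G$.

\smallskip
(ii) We first check that (a), (b) and (c) are equivalent.

(b)$\Rightarrow$(a). If $H_1=K\otimes UQ$, then $G=Q\amalg\fL K$ by
Lemma~\ref{lem:elim}.

(a)$\Rightarrow$(c). By (i), $\gr(H\bA)\cong UQ\amalg\T K$. The part of degree
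$1$ is $UQ\otimes K\otimes UQ$.

(c)$\Rightarrow$(b). By (i) and \eqref{eq:pbw},
$\gr_1(H\bA)=UQ\otimes H_1$ as a left $UQ$-module. Thus
$R\otimes_{UQ}\gr_1(H\bA)\cong H_1$. The induced right action on $H_1$ is the
bracket, since $hx=[h,x]\pm xh$ for $h\in H_1$ and $x\in Q$. As
$R\otimes_{UQ}-$ takes free bimodules to free right modules, (b) follows.

Now write $H_1=K\otimes UQ$, and lift $K\subset\gr_1(H\bA)$ to
$K'\subset F_1H\bA$. By (i), $F_0H\bA=\gr_0(H\bA)=UQ$ is a subalgebra of
$H\bA$. The two inclusions define an algebra map
\[
\theta\colon U(Q\amalg\fL K')=UQ\amalg\T K'\longrightarrow H\bA .
\]
Filter the source by the number of letters from $K'$. Then $\theta$ is
filtered, and $\gr\theta$ is the isomorphism
$UQ\amalg\T K\cong UG\cong\gr(H\bA)$. Both filtrations are finite in each
dimension, so $\theta$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
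From \eqref{eq:ab} and \eqref{eq:split} we have
$V(z)\,UQ(z)=zW(z)+H_1(z)$. From \eqref{eq:pbw} we have
$1-W(z)=UQ(z)/UL(z)$. Eliminating $W(z)$ gives
\[
H_1(z)/UQ(z)=V(z)+z\,[\,UL(z)^{-1}-UQ(z)^{-1}].
\]
In the semi-inert case the left side is $K'(z)$. In general, substitute this
into $H\bA(z)^{-1}=(1-H_1(z))/UQ(z)$, which holds by Theorem~\ref{thm:A}(i).
\end{proof}

\section{Consequences for Cell Attachments}\label{sec:top}

We use the following form of the Adams--Hilton construction \cite{AH}, for $X$,
$Y$ and $V$ as in the introduction. There are connected, $R$-free dgas of
finite type
\[
\bA(X)\subset\bA(Y)=\bA(X)\amalg\T V
\]
whose homology algebras are $H_*(\Omega X;R)$ and $H_*(\Omega Y;R)$, compatibly
with the inclusion $X\subset Y$. The boundary of $y_j$ is a cycle of $\bA(X)$
representing the Hurewicz image of the adjoint of $\alpha_j$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
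The dga $\bA(Y)$ is a free extension with $\check A=\bA(X)$ and $L=L_X$, so
Theorem~\ref{thm:A} applies. We need only identify $Q$. The map
$H_*(\Omega X;R)\to H_*(\Omega Y;R)$ has image $F_0H\bA(Y)$. In the spectral
sequence it is the edge map $UL_X=E^1_0\to E^\infty_0=UQ$, which is induced by
$L_X\to Q$. Since $Q$ embeds in $UQ$, the image $L^X_Y$ of $L_X$ is
$Q=L_X/J$.
\end{proof}

\section{An Example}\label{sec:eg}

\begin{eg}
Take $X=S^2$ and $Y=\mathbb{CP}^2$. Then $L=\fL\langle x\rangle$ with $|x|=1$.
After rescaling by a unit, $V$ has one generator $a$ with $|a|=3$ and
$da=[x,x]$. The ideal $J$ is free on $[x,x]$, and $UQ$ is the exterior algebra
on $x$. The module $M=a\otimes\T\langle x\rangle$ is free over $UJ=R[x^2]$ on
$a$ and $u=[a,x]$. In Lemma~\ref{lem:basis} we may take
\[
W=R\{[x,x]\},\qquad P=R\{a\},\qquad C=R\{u\}.
\]
So $N=\fL\langle[x,x],a,u\rangle$, and the first two generators cancel in
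$HUN$. The action of $x$ on $H_1=R\{u\}$ is zero for reasons of dimension, so
the attachment is free but not semi-inert. Theorem~\ref{thm:B}(i) gives the
familiar answer
\[
\gr H_*(\Omega\mathbb{CP}^2;R)\cong\Lambda(x)\otimes R[u],\qquad |u|=4 .
\]
\end{eg}

\begin{thebibliography}{Bub05}

\bibitem[AH56]{AH}
J.~F. Adams and P.~J. Hilton.
On the chain algebra of a loop space.
\emph{Comment. Math. Helv.} 30 (1956), 305--330.

\bibitem[Ani82]{An82}
D.~J. Anick.
A counterexample to a conjecture of Serre.
\emph{Ann. of Math. (2)} 115 (1982), 1--33.

\bibitem[Ani89]{An89}
D.~J. Anick.
Homotopy exponents for spaces of category two.
In \emph{Algebraic topology (Arcata, 1986)}, Lecture Notes in Math. 1370,
Springer, 1989, 24--52.

\bibitem[BL77]{BL}
H.~J. Baues and J.-M. Lemaire.
Minimal models in homotopy theory.
\emph{Math. Ann.} 225 (1977), 219--242.

\bibitem[Bou72]{Bo}
N.~Bourbaki.
\emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}. Hermann, 1972.

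\bibitem[BH82]{BH}
R.~Brown and J.~Huebschmann.
Identities among relations.
In \emph{Low-dimensional topology}, London Math. Soc. Lecture Note Ser. 48,
Cambridge Univ. Press, 1982, 153--202.

\bibitem[Bub03]{Bu03}
P.~Bubenik.
\emph{Cell attachments and the homology of loop spaces and differential graded
algebras}. Ph.D. thesis, University of Toronto, 2003. arXiv:math/0601421.

\bibitem[Bub05]{Bu05}
P.~Bubenik.
Free and semi-inert cell attachments.
\emph{Trans. Amer. Math. Soc.} 357 (2005), 4533--4553. arXiv:math/0312387.

\bibitem[FT88]{FT88}
Y.~F\'elix and J.-C. Thomas.
The fibre-cofibre construction and its applications.
\emph{J. Pure Appl. Algebra} 53 (1988), 59--69.

\bibitem[FT89]{FT89}
Y.~F\'elix and J.-C. Thomas.
Effet d'un attachement cellulaire dans l'homologie de l'espace des lacets.
\emph{Ann. Inst. Fourier} 39 (1989), 207--224.

\bibitem[HL87]{HL}
S.~Halperin and J.-M. Lemaire.
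Suites inertes dans les alg\`ebres de Lie gradu\'ees.
\emph{Math. Scand.} 61 (1987), 39--67.

\bibitem[JW04]{JW}
E.~Jurisich and R.~L. Wilson.
A generalization of Lazard's elimination theorem.
\emph{Comm. Algebra} 32 (2004), no.~10. arXiv:1312.1960.

\bibitem[KL82]{KL}
C.~Kassel and J.-L. Loday.
Extensions centrales d'alg\`ebres de Lie.
\emph{Ann. Inst. Fourier} 32 (1982), no.~4, 119--142.

\bibitem[Nei10]{Ne}
J.~Neisendorfer.
\emph{Algebraic methods in unstable homotopy theory}.
New Math. Monogr. 12, Cambridge Univ. Press, 2010.

\bibitem[Qui69]{Qu}
D.~Quillen.
Rational homotopy theory.
\emph{Ann. of Math. (2)} 90 (1969), 205--295.

\bibitem[Rat80]{Ra}
J.~G. Ratcliffe.
Free and projective crossed modules.
\emph{J. London Math. Soc. (2)} 22 (1980), 66--74.

\end{thebibliography}

\end{document}
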